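\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
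\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Geometric realizations over a base ring]{Gluings, motives and geometric realizations for connective DG algebras over a base ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the connective case of Orlov's realization problem over regular base rings and over henselian local rings: if $A$ is a smooth, proper and connective dg algebra over such a ring $R$, then $\Perf(A)$ is an admissible subcategory of $\Perf(X)$ for a smooth projective $R$-scheme $X$. Over $\ZZ$ we can take $X$ to be a tower of projective bundles. We also show that the perfect modules over a smooth, proper and connective ring spectrum embed in a category with a full exceptional collection.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A dg algebra $A$ over a commutative ring $R$ is {\em proper} if its underlying complex is perfect, and {\em smooth} if it is perfect as a bimodule over itself. The categories $\Perf(A)$ of such algebras play the role of smooth and proper non-commutative schemes over $R$. The basic examples are the admissible subcategories of $\Perf(X)$, with $X$ smooth and projective over $R$.

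Over a field, Orlov asked whether there are any others \cite[Question~4.4]{O1}. He constructed embeddings into smooth projective varieties for categories with a full exceptional collection, and for finite dimensional algebras and dg algebras with separable semisimple part \cite{O1}~\cite{O2}. Raedschelders and Stevenson \cite{RS} then answered the question, over an algebraically closed field, for all {\em connective} dg algebras, i.e.\ those with no homology in negative degrees.

In this article we treat the connective case over a base ring. To our knowledge this was open even for ordinary algebras over $\ZZ$ or over a ring of formal power series.

\vspace{0.2cm}

{\bf The realization problem:} A {\em geometric realization} of $A$ is an $R$-linear fully faithful functor $\Perf(A)\to\Perf(X)$, with $X$ smooth and projective over $R$. Over a field, one obtains it by applying Auslander's construction to a filtration built from the radical of $A$. The following example shows that this method does not carry over to families.

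\begin{example}\label{ex}
The Schur algebra $S_{\ZZ}(2,2)$ is smooth and proper over $\ZZ$. It is semisimple over $\mathbb{Q}$ but not over $\mathbb{F}_2$, so the radicals of its fibers do not come from a nilpotent ideal.

Over an algebraically closed field, Auslander's construction realizes every proper connective algebra, smooth or not. Over $\ZZ$, the proper algebra $\ZZ[\sqrt{-1}]$ has no geometric realization (see proposition~\ref{nonsmooth}).
\end{example}

\vspace{0.2cm}

{\bf Gluings and retracts:} We first show that a retract of a smooth and proper category $\cb$ embeds in a gluing of two copies of $\cb$ (see~\ref{retract}). This turns the realization problem into a question about the non-commutative motive $U(A)$, that is, about Grothendieck groups of bimodules.

\begin{theorem}[see \ref{criterion} and \ref{geoclosed}]
Let $R$ be any commutative ring. A smooth and proper dg algebra $A$ has a geometric realization if and only if $U(A)$ is a retract of the motive of a smooth projective $R$-scheme.
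\end{theorem}

The closest earlier result is due to Efimov \cite{Ef}. Using a Wall finiteness obstruction, he characterized the subcategories of categories with a full exceptional collection over a field by the class of their diagonal.

\vspace{0.2cm}

{\bf Motives of connective algebras:} Over a perfect field, the motive of a smooth, proper and connective algebra is that of its semisimple quotient \cite{RS} (see \cite{TV1} for ordinary algebras). By example~\ref{ex}, over a ring there need not be a quotient which plays this role on every fiber. We prove that the conclusion survives.

\begin{theorem}[see \ref{hensel} and \ref{regular}]
Let $R$ be a regular noetherian ring or a henselian local ring, and $A$ a smooth, proper and connective dg algebra over $R$. Then $U(A)\simeq U(S)$ for some separable $R$-algebra $S$.
\end{theorem}

Connectivity enters twice. It lets us lift projective bimodules from the bottom of the Postnikov tower of an algebra. Over a regular base, it also lets us cut perfect bimodules into their Postnikov layers.

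\vspace{0.2cm}

{\bf Geometric realizations:} Together these results give our main theorem.

\begin{theorem}[see \ref{main}]
Let $A$ be a smooth, proper and connective algebra over $R$.
\begin{itemize}
\item[(i)] If $R$ is a regular noetherian ring or a henselian local ring, then $\Perf(A)$ is an admissible subcategory of $\Perf(X)$, with $X$ smooth and projective over $R$.
\item[(ii)] If $R$ is $\ZZ$ or a strictly henselian local ring, we can take $X$ to be a tower of projective bundles over $\Spec R$.
\item[(iii)] If $R$ is a connective $E_\infty$-ring with $\pi_0R$ as in (ii), for instance the sphere spectrum, then $\Perf(A)$ is an admissible subcategory of a smooth and proper category with a full exceptional collection.
\end{itemize}
\end{theorem}

The henselian case covers families over artinian rings and over complete local rings, however singular. We do not know whether (i) holds over every commutative ring, and we do not settle Orlov's question for non-connective algebras.

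\section{Preliminaries}

Throughout, $R$ is a commutative ring. In the statements which mention neither schemes nor separable algebras, it may more generally be a connective $E_\infty$-ring. An {\em algebra} is a dg algebra, or an $E_1$-algebra, over $R$. We write $\pi_i$ for homology or homotopy groups. Tensor products of algebras and modules are derived, and we put $A_{R'}=A\otimes_RR'$.

By a {\em category} we mean a small, idempotent complete, stable $R$-linear $\infty$-category. Functors between them are exact and $R$-linear, and an {\em embedding} is a fully faithful functor. We write $\ca(X,Y)$ for the $R$-module of morphisms. A category is smooth and proper if it is equivalent to $\Perf(A)$ for a smooth and proper algebra $A$.

\begin{remark}\label{facts}
Smooth and proper algebras are stable under tensor products, opposites and base change. A module over such an algebra is perfect if and only if it is perfect over $R$, see \cite[\S4.6.4]{HA}. Hence, for $A$ and $B$ smooth and proper,
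$$\Fun(\Perf(A),\Perf(B))\simeq\Perf(A^{op}\otimes B)\,,$$
and each of these functors has a left and a right adjoint. In particular, an embedding between smooth and proper categories has admissible image.

If $X$ and $Y$ are smooth projective $R$-schemes, then $\Perf(X)$ and $\Perf(Y)$ are smooth and proper. Every functor between them is given by a kernel in $\Perf(X\times_RY)$, see \cite{BFN}.
\end{remark}

\begin{definition}
The {\em gluing} $\Gl(H)$ along a functor $H:\cc\to\cb$ is the category of triples $(X,Y,u)$, with $X\in\cb$, $Y\in\cc$ and $u:X\to HY$.
\end{definition}

The module of morphisms from $(X,Y,u)$ to $(X',Y',u')$ is the fiber of
\begin{equation}\label{hom}
\cb(X,X')\oplus\cc(Y,Y')\longrightarrow\cb(X,HY')\,,\qquad (f,g)\mapsto u'f-H(g)u\,.
\end{equation}
The objects $(X,0,0)$ and $(0,Y,0)$ form a semiorthogonal decomposition of $\Gl(H)$, with components $\cb$ and $\cc$. Shifting $H$ does not change $\Gl(H)$, up to equivalence. The next lemma is standard, compare \cite[\S3]{O1}.

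\begin{lemma}\label{gluing}
Let $H:\cc\to\cb$ be a functor between smooth and proper categories.
\begin{itemize}
\item[(i)] The category $\Gl(H)$ is smooth and proper.
\item[(ii)] If $\cb$ and $\cc$ embed in smooth and proper categories $\cb'$ and $\cc'$, then $\Gl(H)$ embeds in $\Gl(H')$ for some $H':\cc'\to\cb'$.
\item[(iii)] Let $\alpha:\cb\to\cd$ and $\beta:\cc\to\cd$ be embeddings with $\cd(\beta Y,\alpha X)=0$ for all $X,Y$. Suppose that $\alpha$ has a right adjoint $\alpha^R$ and that $\alpha^R\beta\simeq H$. Then $\Gl(H)$ embeds in $\cd$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\cb=\Perf(B)$, $\cc=\Perf(C)$ and $E=B\times C$. Then $\Gl(H)=\Perf(\Gamma)$ for a triangular algebra $\Gamma=E\oplus M$, with $M$ a perfect $E$-bimodule. This algebra is proper. It is smooth by the triangle of bimodules
$$\Gamma\otimes_EM\otimes_E\Gamma\longrightarrow\Gamma\otimes_E\Gamma\longrightarrow\Gamma\,.$$

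(ii) Take for $H'$ the composition $\cc'\to\cc\to\cb\to\cb'$, in which the first functor is right adjoint to the embedding, and use (\ref{hom}).

(iii) By adjunction, $\Gl(H)$ is the full subcategory of the category of arrows of $\cd$ formed by the arrows $u:\alpha X\to\beta Y$. Consider the functor $u\mapsto\mathrm{cone}(u)$. On morphisms from $u$ to $u'$, it induces a map with fiber $\cd(\beta Y,\alpha X')=0$.
\end{proof}

\begin{definition}
The category $\Mot(R)$ has an object $U(A)$ for each smooth and proper algebra $A$, and
$$\Hom(U(A),U(B))=K_0(A^{op}\otimes B)\,.$$
Composition is induced by the tensor product of bimodules.
\end{definition}

This is the category of non-commutative Chow motives before idempotent completion, see \cite{Ta}. By remark~\ref{facts}, $U(A)$ depends only on $\ca=\Perf(A)$, and we also denote it by $U(\ca)$. Every morphism in $\Mot(R)$ is the class of a functor.

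\begin{remark}\label{K0}
Let $B$ be a connective algebra. Finitely generated projective $\pi_0B$-modules lift along $B\to\pi_0B$, uniquely up to equivalence \cite[7.2.2.19]{HA}, and $K_0(B)\to K_0(\pi_0B)$ is an isomorphism \cite[9.53]{BGT}. If $B$ is also proper, then $\pi_0B$ is a finitely generated $\pi_0R$-module.
\end{remark}

\begin{definition}
An algebra is {\em separable} if it is an ordinary Azumaya algebra over a finite \'etale $R$-algebra.
\end{definition}

Separable algebras are smooth, proper and connective. We will need the following results about them.

\begin{theorem}\label{cited}
\begin{itemize}
\item[(i)] Over a henselian local ring, every separable algebra over the residue field lifts to a separable algebra \cite[I, \S6]{Gr}.
\item[(ii)] Let $R$ be a regular noetherian domain with fraction field $K$. If a finite separable extension of $K$ is unramified at all primes of height one, then the integral closure of $R$ in it is finite \'etale over $R$ \cite[X.3.4]{SGA2}.
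\item[(iii)] For $R$ as in (ii), a class in $\Br(K)$ which lies in $\Br(R_\gp)$ for all primes $\gp$ of height one comes from a torsion class in $H^2_{et}(R,\mathbb{G}_m)$ \cite[1.2]{Ce}. It therefore comes from an Azumaya $R$-algebra \cite{Ga}.
\end{itemize}
\end{theorem}

\begin{remark}\label{excision}
The hypotheses of (ii) and (iii) can be tested over the henselizations $\co$ of the rings $R_\gp$. For (iii), this follows from the exact Mayer--Vietoris sequence
$$\Br(R_\gp)\longrightarrow\Br(K)\oplus\Br(\co)\longrightarrow\Br(\mathrm{Frac}\,\co)\,.$$
\end{remark}

\section{Gluings and retracts}

In this section we introduce three classes of smooth and proper categories. We show that membership in each of them depends only on the motive (see theorem~\ref{criterion}). No connectivity is assumed.

\subsection{Closed classes}

\begin{definition}
A class $\gG$ of smooth and proper categories is {\em closed} if:
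\begin{itemize}
\item[C1)] it contains $\Perf(R)$;
\item[C2)] it contains $\Gl(H)$ for every functor $H$ between two of its members;
\item[C3)] it contains every smooth and proper category which embeds in one of its members.
\end{itemize}
\end{definition}

\begin{notation}
We consider the classes of smooth and proper categories which embed:
\begin{itemize}
\item[-] in a smooth and proper category with a full exceptional collection ($\gG_{exc}$);
\item[-] in $\Perf(X)$, with $X$ a tower of projective bundles over $\Spec R$ ($\gG_{tow}$);
\item[-] in $\Perf(X)$, with $X$ smooth and projective over $R$ ($\gG_{geo}$).
\end{itemize}
Here an exceptional object is one whose algebra of endomorphisms is $R$.
\end{notation}

The class $\gG_{exc}$ is closed by parts (i) and (ii) of lemma~\ref{gluing}. For the other two classes we follow the strategy used by Orlov \cite{O1} over a field.

\begin{remark}\label{blowup}
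In the definition of $\gG_{geo}$ we can require that $R\Gamma(X,\co_X)=R$. Indeed, let $Y$ be smooth and projective. Embed it in some $\PP^N_R$ with codimension everywhere at least two, and let $X$ be the blow-up of $\PP^N_R$ along $Y$. Then $X$ is smooth and projective. By the blow-up formula (see \cite{BS} for an arbitrary base), $\Perf(Y)$ embeds in $\Perf(X)$ and pullback from $\PP^N_R$ is fully faithful. The last property gives $R\Gamma(X,\co_X)=R$.
\end{remark}

\begin{proposition}\label{geoclosed}
The classes $\gG_{tow}$ and $\gG_{geo}$ are closed. Moreover, $\gG_{geo}$ contains $\Perf(S)$ for every separable algebra $S$.
\end{proposition}

\begin{proof}
For the first claim, only condition C2) needs a proof. By lemma~\ref{gluing} and remark~\ref{blowup}, it suffices to consider a functor $H:\Perf(Y)\to\Perf(X)$, where $X$ and $Y$ are smooth and projective with $R\Gamma(\co)=R$. We will embed $\Gl(H)$ in the perfect complexes on a tower of projective bundles over $X\times Y$.

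Consider pairs $(W,N)$, where $W$ is such a tower, with projections $p$ to $X$ and $q$ to $Y$, and $N$ is a bounded complex of vector bundles on $W$ such that
$$H\simeq Rp_*(N\otimes q^*(-))\,.$$
There is such a pair with $W=X\times Y$. Suppose that $N=(N_b\to\cdots\to N_a)$ with $b>a$. On $W\times\PP^1$, the surjection $\co(-1)^2\to\co$ gives a morphism of complexes
$$(N_a\boxtimes\co(-1)^2)[a]\longrightarrow N\boxtimes\co\,.$$
Let $N'$ be its cone. Since $R\Gamma(\PP^1,\co(-1))=0$, the direct image of $N'$ on $W$ is $N$. So $(W\times\PP^1,N')$ is again a pair. The last differential of $N'$ is surjective, hence $N'$ is quasi-isomorphic to a complex of vector bundles in degrees $a+1,\ldots,b$.

After iterating this step and shifting $H$, we can assume that $N$ is a vector bundle. After one more product with $\PP^1$ and the addition of $\co(-1)^2$, we can assume that its rank is everywhere at least two.

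Let $\pi:W'\to W$ be the projective bundle with $R\pi_*\co(1)=N$, and put
$$\alpha=\pi^*p^*\,,\qquad \beta=\pi^*q^*(-)\otimes\co(1)\,.$$
The derived direct images of $\co_{W'}$ on $X$ and on $Y$ are the structure sheaves, so $\alpha$ and $\beta$ are embeddings. Since $R\pi_*\co(-1)=0$, there are no morphisms from the image of $\beta$ to that of $\alpha$. The projection formula gives $\alpha^R\beta\simeq H$. By lemma~\ref{gluing}(iii), $\Gl(H)$ embeds in $\Perf(W')$.

Finally, let $S$ be separable. The Severi--Brauer scheme of $S$ (or of $S^{op}$, depending on conventions) over its center is smooth and projective over $R$. The derived endomorphism algebra of its tautological bundle is $S$, as one checks \'etale locally on the center. Hence $\Perf(S)$ belongs to $\gG_{geo}$.
\end{proof}

\subsection{Retracts}

A functor which admits a retraction is faithful, but it need not be full. One gluing is enough to remove the extra morphisms.

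\begin{proposition}\label{retract}
Let $i:\ca\to\cb$ and $r:\cb\to\ca$ be functors between smooth and proper categories, with an equivalence $\varepsilon:ri\simeq\id$. Then $\ca$ embeds in $\Gl(H)$ for some functor $H:\cb\to\cb$.
\end{proposition}

\begin{proof}
Let $\rho$ be the right adjoint of $r$, with unit $\eta:\id\to\rho r$. Let $\kappa:i\to\rho$ be the transformation adjoint to $\varepsilon$. We define $H$ as the fiber product of $\eta$ and $\kappa r$:
$$H=\id\underset{\rho r}{\times}ir\,.$$
If we precompose with $i$ and use $\varepsilon$, both $\eta$ and $\kappa r$ become $\kappa$. Thus $Hi\simeq i\times_\rho i$, and the diagonal is a transformation $s:i\to Hi$. We obtain a functor
$$j:\ca\longrightarrow\Gl(H)\,,\qquad X\mapsto(iX,iX,s_X)\,.$$

Let us show that $j$ is fully faithful. Fix $X,X'\in\ca$, and put $N=\pi_*\ca(X,X')$ and $M=\pi_*\cb(iX,iX')$. The functors induce maps $i:N\to M$ and $r:M\to N$ with $ri=\id$. Under the adjunction isomorphism $\pi_*\cb(iX,\rho X')\simeq N$, composition with $\kappa$ is the map $r$. Since $r$ is surjective, the long exact sequence of the fiber product gives
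$$\pi_*\cb(iX,HiX')\simeq M\times_NM\,.$$
On homotopy groups, the map (\ref{hom}) for the objects $jX$ and $jX'$ is therefore
$$M\oplus M\longrightarrow M\times_NM\,,\qquad(f,g)\mapsto(f-g,\;f-ir(g))\,.$$
This map is surjective: if $r(a)=r(b)$, then $(a,b)$ is the image of $(b,b-a)$. So $\pi_*\Gl(H)(jX,jX')$ is its kernel, which consists of the pairs with $f=g=ir(g)$. The functor $j$ induces $n\mapsto(i(n),i(n))$, and this is a bijection from $N$ onto that kernel.
\end{proof}

\begin{theorem}\label{criterion}
Let $\gG$ be a closed class and $\ca$ a smooth and proper category. Then $\ca$ belongs to $\gG$ if and only if $U(\ca)$ is a retract of $U(\cb)$ for some $\cb\in\gG$.
\end{theorem}

\begin{proof}
The condition is clearly necessary. For the converse, write $\ca=\Perf(A)$. Let $\cd$ be the full subcategory of $\Fun(\ca,\ca)$ formed by the functors which factor, up to equivalence, through a member of $\gG$.

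The subcategory $\cd$ is stable under shifts. To see that it is stable under cones, let $\delta:r_1i_1\to r_2i_2$ be a transformation, where $r_ki_k$ is a factorization through $\cb_k\in\gG$. The triples $(Y_1,Y_2,u:r_1Y_1\to r_2Y_2)$ form the category $\Gl(r_1^Rr_2)$, which belongs to $\gG$ by C2). The cone of $\delta$ is the composition of
$$X\mapsto(i_1X,i_2X,\delta_X)\qquad\mbox{and}\qquad(Y_1,Y_2,u)\mapsto\mathrm{cone}(u)\,.$$

The free bimodule $A^{op}\otimes A$ gives a functor which factors through $\Perf(R)$, so it lies in $\cd$ by C1). Hence $\cd$ is a dense triangulated subcategory of $\Perf(A^{op}\otimes A)$: every perfect bimodule is a direct summand of one of its objects.

By Thomason's theorem \cite[2.1]{Th}, an object lies in a strictly full dense triangulated subcategory if and only if its class in $K_0$ lies in the subgroup generated by that subcategory. By hypothesis, the class of $\id_\ca$ is the class of a functor which factors through $\cb$. So $\id_\ca$ belongs to $\cd$, which means that $\ca$ is a retract of a member of $\gG$. We conclude by proposition~\ref{retract} and conditions C2) and C3).
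\end{proof}

\section{Motives of connective algebras}

In this section we compute the motive of a smooth, proper and connective algebra. We work first over a field, then over a henselian ring (see theorem~\ref{hensel}), and finally over a regular ring (see theorem~\ref{regular}).

\subsection{Fields}

For perfect fields the next result is proved in \cite{RS}. We recall the argument and add the case of imperfect fields, which occur as residue fields below.

\begin{proposition}\label{field}
Let $A$ be a smooth, proper and connective algebra over a field $k$, and let $S$ be the quotient of $\pi_0A$ by its radical. Then $S$ is separable and $U(A)\simeq U(S)$.
\end{proposition}

\begin{proof}
Suppose first that $S$ is separable. For every smooth, proper and connective algebra $B$, the map $\pi_0(B^{op}\otimes A)\to\pi_0(B^{op}\otimes S)$ is surjective with nilpotent kernel. By remark~\ref{K0}, the projection $A\to S$ induces a bijection
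$$\Hom(U(B),U(A))\longrightarrow\Hom(U(B),U(S))\,.$$
Taking $B=S$ and $B=A$, we see that $U(A)\to U(S)$ is invertible.

It remains to prove that $S$ is separable. The radical commutes with separable field extensions, so we can assume that $k$ is separably closed. Let $e_1,\ldots,e_n\in\pi_0A$ be primitive idempotents representing the indecomposable projective modules. The residue division algebra $L_i$ of the local ring $e_i(\pi_0A)e_i$ is then a purely inseparable field extension of $k$. Since $L_i\otimes\bar k$ is local, the $e_i$ also represent the indecomposable projective modules over the algebraic closure $\bar k$.

The first part applies over $\bar k$ and gives $U(A_{\bar k})\simeq U(\bar k^n)$. So the composition pairing $K_0(A_{\bar k})\times K_0(A_{\bar k}^{op})\to\ZZ$ is perfect. In the bases of indecomposable projectives, its matrix has entries
$$c_{ij}=\sum_m(-1)^m\dim_k e_i(\pi_mA)e_j\,.$$
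Each $e_i(\pi_mA)e_j$ is a module of finite length over $e_i(\pi_0A)e_i$, so the $i$th row is divisible by $[L_i:k]$. Since the matrix is invertible over $\ZZ$, we get $L_i=k$ for all $i$.
\end{proof}

\subsection{Henselian rings}

\begin{lemma}\label{rigid}
Let $R\to R'$ be either the map from a connective $E_\infty$-ring to its $\pi_0$, or the map from a henselian local ring to its residue field. Let $A$ and $B$ be smooth, proper and connective $R$-algebras. Then base change gives a bijection
$$\Hom(U(A),U(B))\longrightarrow\Hom(U(A_{R'}),U(B_{R'}))\,.$$
In particular, if $U(A_{R'})\simeq U(B_{R'})$, then $U(A)\simeq U(B)$.
\end{lemma}

\begin{proof}
Put $\Lambda=\pi_0(A^{op}\otimes B)$. By remark~\ref{K0}, in the first case both groups are $K_0(\Lambda)$. In the second case the map is $K_0(\Lambda)\to K_0(\Lambda/\mathfrak{m}\Lambda)$, where $\mathfrak{m}$ is the maximal ideal of $R$. Since $\Lambda$ is finite over $R$, the ideal $\mathfrak{m}\Lambda$ lies in its radical. Since $R$ is henselian, idempotent matrices over $\Lambda/\mathfrak{m}\Lambda$ lift to $\Lambda$. So the map is bijective.
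\end{proof}

\begin{theorem}\label{hensel}
Let $A$ be a smooth, proper and connective algebra over a henselian local ring $R$. Then $U(A)\simeq U(S)$ for some separable $R$-algebra $S$.
\end{theorem}

\begin{proof}
Apply proposition~\ref{field} to the closed fiber of $A$, and lift the resulting separable algebra by theorem~\ref{cited}(i). The isomorphism of motives lifts by lemma~\ref{rigid}.
\end{proof}

\begin{corollary}\label{injective}
Let $B$ be a smooth, proper and connective algebra over a henselian local domain with fraction field $L$. Then $K_0(B)\to K_0(B_L)$ is injective.
\end{corollary}

\begin{proof}
The map depends only on $U(B)$, so by theorem~\ref{hensel} we can assume that $B$ is separable. Treating its factors one at a time, we can assume that its center is local. Then the closed fiber of $B$ is simple. So $K_0(B)$ is infinite cyclic, generated by a non-zero projective module, and this module has non-zero dimension over $L$.
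\end{proof}

\subsection{Regular rings}

We start by showing that the semisimple quotient of the generic fiber extends over the base, up to Morita equivalence. The index computation in the next proof is of the kind used in \cite{TV2}.

\begin{lemma}\label{dvr}
Let $\co$ be a henselian discrete valuation ring with fraction field $L$, and $T$ a separable $\co$-algebra. Let $D$ be a simple separable $L$-algebra such that $U(D)$ is a retract of $U(T_L)$. Then the center $Z$ of $D$ is unramified over $L$, and the class of $D$ comes from the Brauer group of the valuation ring of $Z$.
\end{lemma}

\begin{proof}
Let $L^s$ be a separable closure of $L$. The Galois module $K_0(D_{L^s})$ is the permutation module on the embeddings of $Z$ in $L^s$. It is a direct summand of $K_0(T_{L^s})$, on which inertia acts trivially. So $Z$ is unramified.

The valuation ring of $Z$ is again henselian, and $D$ is a factor of the $Z$-algebra $D\otimes_LZ$. After base change we can therefore assume that $Z=L$. Write $T_L=\prod_iT_i$, with $T_i$ central simple over an unramified extension $L_i$ of $L$. Let $d$ and $d_i$ be the degrees of $D$ and $T_i$, and let $m_i$ be the index of the central simple $L_i$-algebra $D^{op}\otimes_LT_i$.

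The ring $\End(U(D))$ is $\ZZ$, and the class of a bimodule is its $L$-dimension divided by $d^2$. The groups $\Hom(U(D),U(T_i))$ and $\Hom(U(T_i),U(D))$ are generated by simple bimodules, each of $L_i$-dimension $dd_im_i$. The tensor product over $T_i$ of these two bimodules has $L_i$-dimension $d^2m_i^2$, hence class $[L_i:L]\,m_i^2$. Since $U(D)$ is a retract of $\bigoplus_iU(T_i)$, there are integers $c_i$ such that
$$1=\sum_ic_i\,[L_i:L]\,m_i^2\,.$$
In $\Br(L_i)$ we have $m_i[D_{L_i}]=m_i[T_i]$. Applying corestriction, we obtain
$$[D]=\sum_ic_i\,m_i^2\,\mathrm{cores}_{L_i/L}[T_i]\,.$$
Each $[T_i]$ comes from the valuation ring of $L_i$, which is finite \'etale over $\co$. So its corestriction comes from $\Br(\co)$.
\end{proof}

\begin{proposition}\label{extend}
Let $R$ be a regular noetherian domain with fraction field $K$, and $A$ a smooth, proper and connective $R$-algebra. There is a separable $R$-algebra $S$ with $U(A_K)\simeq U(S_K)$.
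\end{proposition}

\begin{proof}
By proposition~\ref{field}, we have $U(A_K)\simeq U(\prod_jD_j)$, with $D_j$ simple and separable over $K$. Let $Z_j$ be the center of $D_j$.

Let $\co$ be the henselization of $R$ at a prime of height one, and $L$ its fraction field. By theorem~\ref{hensel}, $U(A_\co)\simeq U(T)$ for a separable $\co$-algebra $T$. Hence lemma~\ref{dvr} applies to every simple factor of $D_j\otimes_KL$.

We now use remark~\ref{excision}. By theorem~\ref{cited}(ii), the integral closure $R_j$ of $R$ in $Z_j$ is finite \'etale over $R$, and in particular regular. By theorem~\ref{cited}(iii), applied to $R_j$, the class of $D_j$ is represented by an Azumaya $R_j$-algebra $S_j$. Since motives are Morita invariant, we can take $S=\prod_jS_j$.
\end{proof}

We must now extend this generic isomorphism over $R$.

\begin{remark}\label{postnikov}
Let $B$ be a smooth, proper and connective algebra over a regular noetherian domain $R$. Finitely generated $R$-modules are perfect. So, by remark~\ref{facts}, a $B$-module $M$ is perfect if and only if $\bigoplus_i\pi_iM$ is finitely generated over $R$. Since $B$ is connective, such a module has a finite Postnikov tower. Its layers are the shifted modules $\pi_iM$, and these are again perfect.

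For a closed subset $Z\subset\Spec R$, let $G(Z)$ be the Grothendieck group of perfect $B$-modules supported in $Z$. The Postnikov tower identifies $G(Z)$ with the Grothendieck group of the abelian category of finitely generated $\pi_0B$-modules supported in $Z$. The same applies to the fibers of $B$.

In particular $K_0(B)\to K_0(B_K)$ is surjective, because every finitely generated $\pi_0B_K$-module is the localization of a finitely generated $\pi_0B$-module.
\end{remark}

The next statement is an analogue of Rost's nilpotence principle. The induction on supports is the usual one for Chow correspondences, see for example \cite{VZ}.

\begin{proposition}\label{nilpotent}
Let $R$ be a regular noetherian domain with fraction field $K$, and $A$ a smooth, proper and connective $R$-algebra. Every $e\in\End(U(A))$ with $e_K=0$ is nilpotent.
\end{proposition}

\begin{proof}
Put $B=A^{op}\otimes A$, so that $e\in K_0(B)$.

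We first show that $e$ vanishes on every fiber. Let $\gp$ be a prime of $R$, with residue field $\kappa(\gp)$. The henselization $R^h$ of $R_\gp$ is a regular local ring, hence a domain, and its fraction field contains $K$. By corollary~\ref{injective}, $e$ vanishes over $R^h$. Therefore $e_{\kappa(\gp)}=0$.

The ring $K_0(B)$ acts on the groups $G(Z)$ of remark~\ref{postnikov} by tensor product over $A$. We claim that every element of $G(Z)$ is killed by some power of $e$. By noetherian induction, we can assume this for all proper closed subsets of $Z$.

A finitely generated $\pi_0B$-module supported in $Z$ is killed by a product of primes belonging to $Z$. So $G(Z)$ is generated by the classes of modules $M$ with $\gp M=0$ for some $\gp\in Z$. If $V(\gp)\neq Z$, the induction hypothesis applies to $[M]$.

Suppose then that $Z=V(\gp)$, and write $\kappa=\kappa(\gp)$. Localization at $\gp$ and d\'evissage, in the abelian category of remark~\ref{postnikov}, give an exact sequence
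$$\bigoplus_{Z'\subsetneq Z}G(Z')\longrightarrow G(Z)\longrightarrow K_0(B_\kappa)\,.$$
The module $M_\gp$ is a $B_\kappa$-module, and for every perfect bimodule $E$ we have
$$(E\otimes_AM)_\gp\simeq E_\kappa\otimes_{A_\kappa}M_\gp\,.$$
So the image of $e\cdot[M]$ in $K_0(B_\kappa)$ is $e_\kappa\cdot[M_\gp]=0$. Thus $e\cdot[M]$ is a finite sum of elements coming from proper closed subsets of $Z$, and each of them is killed by a power of $e$. This proves the claim.

Applying the claim to $Z=\Spec R$ and to the unit of $K_0(B)$, we conclude that $e$ is nilpotent.
\end{proof}

\begin{theorem}\label{regular}
Let $A$ be a smooth, proper and connective algebra over a regular noetherian ring $R$. Then $U(A)\simeq U(S)$ for some separable $R$-algebra $S$.
\end{theorem}

\begin{proof}
The ring $R$ is a finite product of domains, so we can assume that it is a domain. Take $S$ as in proposition~\ref{extend}, and choose mutually inverse isomorphisms between $U(A_K)$ and $U(S_K)$. By remark~\ref{postnikov}, applied to $A^{op}\otimes S$ and to $S^{op}\otimes A$, they extend to morphisms
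$$a:U(A)\longrightarrow U(S)\,,\qquad b:U(S)\longrightarrow U(A)\,.$$
By proposition~\ref{nilpotent}, both $1-ba$ and $1-ab$ are nilpotent. Hence $ba$ and $ab$ are invertible, and so is $a$.
\end{proof}

\section{Geometric realizations}

In this section we prove the main theorem. We then show that its smoothness hypothesis cannot be removed (see proposition~\ref{nonsmooth}).

\begin{theorem}\label{main}
Let $A$ be a smooth, proper and connective algebra over $R$.
\begin{itemize}
\item[(i)] If $R$ is a regular noetherian ring or a henselian local ring, then $\Perf(A)$ is an admissible subcategory of $\Perf(X)$, with $X$ smooth and projective over $R$.
\item[(ii)] If $R$ is $\ZZ$ or a strictly henselian local ring, we can take $X$ to be a tower of projective bundles over $\Spec R$.
\item[(iii)] If $R$ is a connective $E_\infty$-ring with $\pi_0R$ as in (ii), then $U(A)\simeq U(R^n)$ for some $n$, and $\Perf(A)$ is an admissible subcategory of a smooth and proper category with a full exceptional collection.
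\end{itemize}
\end{theorem}

\begin{proof}
In all three cases, admissibility is automatic by remark~\ref{facts}.

(i) By theorems~\ref{hensel} and~\ref{regular}, $U(A)\simeq U(S)$ with $S$ separable. By proposition~\ref{geoclosed}, the class $\gG_{geo}$ is closed and contains $\Perf(S)$. By theorem~\ref{criterion}, it contains $\Perf(A)$.

(ii) These rings have no non-trivial connected finite \'etale covers, and their Brauer groups vanish. For $\ZZ$ this follows from Minkowski's theorem and class field theory. So $S$ is Morita equivalent to $R^n$ for some $n$. The closed class $\gG_{tow}$ contains $\Perf(R^n)$, hence it contains $\Perf(A)$ by theorem~\ref{criterion}.

(iii) By the proof of (ii), we have $U(A_{\pi_0R})\simeq U((\pi_0R)^n)$. By lemma~\ref{rigid}, this lifts to an isomorphism $U(A)\simeq U(R^n)$. We conclude by applying theorem~\ref{criterion} to $\gG_{exc}$.
\end{proof}

\begin{corollary}
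Let $A$ be a smooth, proper and connective algebra over the sphere spectrum $\mathbb{S}$. Then $K_0(\pi_0A)$ is free of some finite rank $n$, and there are equivalences of spectra
$$K(A)\simeq K(\mathbb{S})^{\oplus n}\,,\qquad THH(A)\simeq\mathbb{S}^{\oplus n}\,.$$
Likewise, if $A$ is a smooth, proper and connective dg algebra over $\ZZ$, then $K(A)\simeq K(\ZZ)^{\oplus n}$ for some $n$.
\end{corollary}

\begin{proof}
By additivity, the map induced by a functor on $K$-theory or on $THH$ depends, up to homotopy, only on its class in $K_0$ of the category of functors. So both invariants factor through $\Mot(R)$. Now use theorem~\ref{main}(iii) and remark~\ref{K0}.
\end{proof}

\begin{proposition}\label{nonsmooth}
The proper connective $\ZZ$-algebra $A=\ZZ[\sqrt{-1}]$ has no geometric realization.
\end{proposition}

\begin{proof}
Suppose that $A$ is the derived endomorphism algebra of a perfect complex $E$ on a smooth projective $\ZZ$-scheme $X$. Let $L=\mathbb{Q}(\sqrt{-1})$, with conjugation $\sigma$, and let $\co\subset L$ be the valuation ring at the prime above $2$.

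Since $A_L=L\times L$, we have $E_L=E_1\oplus E_2$ with $\sigma^*E_1\simeq E_2$. The Euler form on $X_L$ satisfies
$$\chi(E_1,E_1)=1\,,\qquad\chi(E_1,E_2)=0\,.$$
The scheme $X_\co$ is regular, so $E_1$ extends to a perfect complex $F$ on it, and $\sigma^*F$ extends $E_2$. The automorphism $\sigma$ acts trivially on the residue field $\mathbb{F}_2$. Hence $F$ and $\sigma^*F$ have isomorphic derived restrictions to the closed fiber. The Euler form takes the same value on the closed and on the generic fiber, so $\chi(E_1,E_1)=\chi(E_1,E_2)$. This is a contradiction.
\end{proof}

\end{document}
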